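# The one-body constant in interacting Lieb–Thirring inequalities is reached at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong and Nam proved Lieb–Thirring and Hardy–Lieb–Thirring inequalities for particles with kinetic energy $(-\Delta)^s$ and inverse nearest-neighbor repulsion of strength $\lambda$. They showed that the optimal constants approach the one-body Gagliardo–Nirenberg constants at least as fast as a power of $1/\lambda$, and asked for the sharp power. We prove that the constants are *equal* to the one-body constants once $\lambda$ exceeds a finite threshold independent of the particle number. This holds in every dimension and for every $s>0$ (with $2s<d$ in the Hardy case). It extends, with sharp constants, to $k$-th nearest neighbors. For $2s<d$ we also find the exact leading behavior of the Lieb–Thirring constant as $\lambda\to0$.

## 1. Setting and results

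Let $d\ge1$, $s>0$ and $\theta=2s/d$. On $H^s(\mathbb R^d)$ put
$$t[u,v]=\int|\xi|^{2s}\,\overline{\hat u}\,\hat v\,d\xi,\qquad t[u]=t[u,u],\qquad h_a[u]=t[u]-a\int\frac{|u|^2}{|x|^{2s}}\,dx .$$
We call $a$ *admissible* if $a=0$, or if $2s<d$ and $0\le a\le\mathcal C_{d,s}$. Here
$$\mathcal C_{d,s}=2^{2s}\,\frac{\Gamma((d+2s)/4)^2}{\Gamma((d-2s)/4)^2}$$
is the sharp Hardy constant. Define
$$G_a=\inf_{u\in H^s,\ \|u\|_2=1}\frac{h_a[u]}{\int|u|^{2+2\theta}} .$$
Thus $G_0=C_{\rm GN}$ is the Gagliardo–Nirenberg constant, and $G_{\mathcal C_{d,s}}=C_{\rm HGN}$ is its Hardy analogue. It is known that $G_a>0$; for the critical value of $a$ see [F].

For a configuration $(x_1,\dots,x_N)$, let $\delta_{i,k}$ be the $k$-th smallest of the numbers $|x_i-x_j|$, $j\neq i$. Set $\delta_{i,k}=\infty$ if $N\le k$, and write $\delta_i=\delta_{i,1}$.

Let $\Psi\in H^s(\mathbb R^{dN})$ be normalized in $L^2$. No symmetry is assumed. Its density $\rho=\rho_\Psi$ is the sum of the $N$ one-particle marginals of $|\Psi|^2$. Put
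$$\mathcal T_a=\sum_{i=1}^N\Big\langle\Psi,\big((-\Delta_{x_i})^s-a|x_i|^{-2s}\big)\Psi\Big\rangle,\qquad
\mathcal I_k=\sum_{i=1}^N\int\frac{|\Psi|^2}{\delta_{i,k}^{2s}},\qquad P=\int\rho^{1+\theta}.$$
The optimal constant is
$$K_a(\lambda)=\inf_{N\ge1}\ \inf_\Psi\ \frac{\mathcal T_a+\lambda\mathcal I_1}{P}\le G_a .$$
In the notation of [DN], $K_0=K_{\rm LT}$ and $K_{\mathcal C_{d,s}}=K_{\rm HLT}$. Let $\widetilde K_a(\lambda)$ be the corresponding constant for the pair interaction $\sum_{i<j}|x_i-x_j|^{-2s}$.

### Previous results

For the pair interaction, positivity of the constant is due to Lundholm, Portmann and Solovej [LPS] for $s=1$, $a=0$, and to Lundholm, Nam and Portmann [LNP] in general. Kögler and Nam [KN] proved the conjecture of [LNP] that $\widetilde K_0(\lambda)\to C_{\rm GN}$ as $\lambda\to\infty$. They also proved the Hardy analogue.

The best general result we know is that of Duong and Nam [DN]. For $a=0$ and $a=\mathcal C_{d,s}$ they prove
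$$K_a(\lambda)\ge\lambda/C\quad\text{for small }\lambda,\qquad K_a(\lambda)\ge G_a-C\lambda^{-\alpha}\quad\text{for large }\lambda, \tag{1}$$
with some $\alpha>0$. For $s=1$ they obtain $\alpha=\min\{\frac13,\frac2{3d}\}$, and $\alpha=\frac1{2d}$ in the Hardy case. They leave the sharp power open.

Two special regimes are better understood.

* For $2s>d$, the theorem of Larson, Lundholm and Nam [LLN] on functions vanishing on the diagonals gives $\inf_{\lambda>0}K_0(\lambda)>0$.
* For $d=s=1$, the sharp fermionic inequality of Read and Schulz [RS] gives $K_0(\lambda)=C_{\rm GN}$ for all $\lambda>0$. This uses the boson–fermion correspondence, as explained in [KN, Section 2.1]. To our knowledge it is the only case in which equality was known at a finite coupling.

### New results

**Theorem 1.** *For every $d\ge1$ and $s>0$ there is a constant $\Lambda=\Lambda(d,s)\in(0,\infty)$ with the following property. For all admissible $a$, all $k,N\ge1$ and all normalized $\Psi\in H^s(\mathbb R^{dN})$,*
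$$\mathcal T_a+\Lambda\,\mathcal I_k\ \ge\ \frac{G_a}{k^{2s/d}}\int\rho_\Psi^{1+2s/d}. \tag{2}$$
*For each $N\ge k$ the constant on the right is optimal, even if $\Lambda$ is increased. In particular,*
$$K_{\rm LT}(d,s,\lambda)=C_{\rm GN}(d,s)\quad\text{and, if }2s<d,\quad K_{\rm HLT}(d,s,\lambda)=C_{\rm HGN}(d,s)\qquad\text{for all }\lambda\ge\Lambda .$$
*For $s=1$ one can take $\Lambda=26\nu_d-d^2/4$, where $\nu_d$ is the lowest Dirichlet eigenvalue of the unit ball.*

So the error term in (1) is absent, which settles the question in [DN]. The next theorem makes the first bound in (1) sharp when $2s<d$.

**Theorem 2.** *Let $2s<d$, let $\omega_d$ be the volume of the unit ball, and put $\kappa=\Gamma(1-\theta)\,\omega_d^{\theta}$. Then $K_a(\lambda)\le\kappa\lambda$ for all $\lambda>0$ and all admissible $a$. Moreover,*
$$\lim_{\lambda\to0}\frac{K_{\rm LT}(d,s,\lambda)}{\lambda}=\kappa .$$

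We do not determine the behavior as $\lambda\to0$ in the borderline case $2s=d$.

**Corollary 3.**

(a) *For the pair interaction, $\widetilde K_a(\lambda)\ge G_a\lceil2\Lambda/\lambda\rceil^{-\theta}$ for all $\lambda>0$. In particular, $\widetilde K_a(\lambda)=G_a$ for $\lambda\ge2\Lambda$.*

(b) *Let $\lambda_c=\inf\{\lambda>0:K_0(\lambda)=G_0\}$. If $2s<d$, then $G_0/\kappa\le\lambda_c\le\Lambda$. For $s=1$ and $d\ge3$,*
$$\frac{d(d-2)}{4\,\Gamma(1-2/d)}\le\lambda_c\le26\nu_d-\frac{d^2}4 .$$
*Since $\nu_d\sim d^2/4$, the threshold has exact order $d^2$ as $d\to\infty$.*

*Proof.* Part (a) follows from (2) and the pointwise bound $k\sum_i\delta_{i,k}^{-2s}\le2\sum_{i<j}|x_i-x_j|^{-2s}$. The first claim in (b) follows from Theorems 1 and 2. For $s=1$, Hölder's inequality and the sharp Sobolev inequality [LL, Theorem 8.3] give
$$G_0\ge\tfrac{d(d-2)}4|\mathbb S^d|^{2/d}\ge\tfrac{d(d-2)}4\,\omega_d^{2/d}.\qquad∎$$

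### Method

The proofs in [KN, DN] decompose space according to the density. For Theorem 1 we instead pass to the dual problem with a potential $V$ and freeze all particles but one. We show that the energy gained by particle $i$ is paid for by the part of $V$ in the ball $B(x_i,\delta_i/2)$. These balls are disjoint in every configuration.

Localization at the nearest-neighbor scale is inspired by the proof of absence of binding for polarons by Frank, Lieb, Seiringer and Thomas [FLST].

For $s>1$ the localization error contains derivatives, and absorbing it into the kinetic energy would spoil the constant. We avoid this by cutting off a ground state in a shell where $V$ is relatively small. In that shell a Caccioppoli estimate controls the derivatives.

Below, $C$ and $c$ denote positive constants depending only on $d$ and $s$. Balls are open unless stated otherwise, and $B_R=B(0,R)$.

## 2. Reduction to a one-body inequality

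Fix an admissible $a$. Put $p=1+1/\theta$ and define $L$ by
$$Lv^p=\sup_{\tau\ge0}\,(v\tau-G_a\tau^{1+\theta}),\qquad v\ge0. \tag{3}$$
The supremum is attained when $v=(1+\theta)G_a\tau^\theta$.

If $V\ge0$ and $u\in H^s$ vanishes outside a set $S$, then
$$\int V|u|^2\le h_a[u]+L\,\|u\|_2^2\int_SV^p . \tag{4}$$
To see this, normalize $u$ and integrate $V|u|^2\le G_a|u|^{2+2\theta}+LV^p$ over $S$. By translation, (4) also holds with the Hardy potential centered at any other point.

**Proposition 4.** *There is $\Lambda=\Lambda(d,s)$ such that the following holds. Let $r:\mathbb R^d\to(0,\infty)$ be $1$-Lipschitz, with $r$ and $1/r$ bounded. Let $0\le V\in L^p\cap L^\infty$, and put*
$$E(x)=L\int_{B(x,r(x)/2)}V^p .$$
*Then for all $u\in H^s(\mathbb R^d)$,*
$$h_a[u]+\int\big(\Lambda r^{-2s}+E-V\big)|u|^2\ge0. \tag{5}$$
*For $s=1$ one can take $\Lambda=26\nu_d-d^2/4$.*

*Proof of Theorem 1, assuming Proposition 4.* We may assume $\mathcal I_k<\infty$. Fix $i$ and freeze the variables $x_j$, $j\ne i$. As a function of $x_i$, the distance $\delta_{i,k}$ is $1$-Lipschitz or identically infinite.

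Apply (5) in the variable $x_i$ with $r=\min\{n,\max\{\delta_{i,k},1/n\}\}$, and note that $r^{-2s}\le\delta_{i,k}^{-2s}+n^{-2s}$. Integrate over the frozen variables, sum over $i$, and let $n\to\infty$. Dominated convergence gives
$$\mathcal T_a+\Lambda\mathcal I_k\ge\int V\rho-L\int_{\mathbb R^{dN}}|\Psi|^2\sum_{i=1}^N\int_{B(x_i,\delta_{i,k}/2)}V^p .$$

In every configuration, a point $y$ lies in at most $k$ of the balls $B(x_i,\delta_{i,k}/2)$. Indeed, suppose that $y$ lies in $k+1$ of them, and let $x_i$ be the center farthest from $y$ among these. The other $k$ centers satisfy $|x_j-x_i|\le2|x_i-y|<\delta_{i,k}$, contradicting the definition of $\delta_{i,k}$. Hence
$$\mathcal T_a+\Lambda\mathcal I_k\ge\int V\rho-kL\int V^p .$$
Take $\tau=\min\{\rho/k,n\}$ and $V=(1+\theta)G_a\tau^\theta$. By (3), the right side is at least $kG_a\int\tau^{1+\theta}$. Letting $n\to\infty$ proves (2).

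For optimality, take a normalized $u\in C_c^\infty(\mathbb R^d)$ and normalized $v_1,\dots,v_{N-k}\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with disjoint supports. Put
$$\Psi=u^{\otimes k}\otimes\bigotimes_jR^{-d/2}v_j(\cdot/R).$$
As $R\to\infty$, we have $\mathcal T_a\to kh_a[u]$ and $\mathcal I_k\to0$, while $P\ge k^{1+\theta}\int|u|^{2+2\theta}$. Now optimize over $u$. ∎

## 3. Proof of Proposition 4 for $s=1$

We use a continuous partition of unity with a variable length scale, a device familiar from [SS]. Let $\phi$ be the normalized Dirichlet ground state of $B_1$, extended by zero. It is even and Lipschitz, and $\|\nabla\phi\|_2^2=\nu_d$. Put $\ell=r/5$ and
$$\chi_z(x)=\ell(x)^{-d/2}\,\phi\Big(\frac{x-z}{\ell(x)}\Big),\qquad\text{so that}\qquad\int\chi_z(x)^2\,dz=1 .$$

The function $\chi_z$ vanishes outside $S_z=\{x:|x-z|<\ell(x)\}$. If $x,y\in S_z$, then
$$|x-y|<\ell(x)+\ell(y)\le2\ell(x)+|x-y|/5,$$
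so $|x-y|<r(x)/2$. Therefore $E\ge L\int_{S_z}V^p$ on $S_z$, and (4) gives
$$h_a[\chi_zu]+\int(E-V)|\chi_zu|^2\ge0 .$$
Integrating over $z$ and using $\int\chi_z\nabla\chi_z\,dz=0$, we obtain
$$h_a[u]+\int\Big(\int|\nabla\chi_z(x)|^2dz+E-V\Big)|u|^2\,dx\ge0 .$$

With $w=(x-z)/\ell(x)$ we have, almost everywhere,
$$\nabla\chi_z=\ell^{-d/2-1}\Big(\nabla\phi(w)-\big(\tfrac d2\phi(w)+w\cdot\nabla\phi(w)\big)\nabla\ell\Big).$$
The first term is odd in $w$ and the second is even, so they are orthogonal. Integration by parts gives
$$\|\tfrac d2\phi+w\cdot\nabla\phi\|_2^2=\|w\cdot\nabla\phi\|_2^2-\tfrac{d^2}4\le\nu_d-\tfrac{d^2}4 .$$
Since $|\nabla\ell|\le1/5$, it follows that $\int|\nabla\chi_z|^2dz\le(26\nu_d-d^2/4)\,r^{-2}$. ∎

## 4. Proof of Proposition 4 for all $s>0$

Inequality (5) splits into real and imaginary parts, so we work with real functions.

### 4.1 The localization error

For real $\chi\in C_c^\infty$ define the symmetric bilinear form
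$$R_\chi[v,w]=t[\chi v,\chi w]-\tfrac12t[\chi^2v,w]-\tfrac12t[v,\chi^2w],\qquad R_\chi[u]=R_\chi[u,u].$$
Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and put
$$\sigma=\max\{s-\tfrac12,0\}<s,\qquad[\chi]=\int\langle\xi\rangle^{3s}|\hat\chi(\xi)|\,d\xi,$$
$$D(u)=\int_{B_2}u^2+\int_{B_2}\int_{\mathbb R^d}\frac{|u(x)||u(y)|}{(1+|x-y|)^{d+2s}}\,dy\,dx .$$

**Lemma 5.** *Let $\chi,\psi\in C_c^\infty(B_2)$ take values in $[0,1]$, and let $0<\eta\le1$. Suppose that $\psi=1$ at all points within distance $\eta$ of $\operatorname{supp}\nabla\chi$. Then for all $u\in H^s$,*
$$|R_\chi[u]|\le C[\chi]^2\|\psi u\|_{H^\sigma}^2+C\eta^{-d-2s}D(u).$$

*Proof.* Both sides are continuous on $H^s$, so we may assume $u\in C_c^\infty$. Write
$$R_\chi[u]=R_\chi[\psi u]+R_\chi[(1+\psi)u,(1-\psi)u].$$

*First term.* In Fourier variables,
$$R_\chi[v]=(2\pi)^{-d}\iiint\overline{\hat v(\xi')}\,\hat\chi(\xi'-\xi)\,\hat\chi(\xi-\xi'')\,\hat v(\xi'')\Big(|\xi|^{2s}-\tfrac12|\xi'|^{2s}-\tfrac12|\xi''|^{2s}\Big)d\xi\,d\xi'\,d\xi'' .$$
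We have $\big||\xi|^{2s}-|\xi'|^{2s}\big|\le C\langle\xi-\xi'\rangle^{2s}\langle\xi\rangle^{2\sigma}$. This follows from subadditivity if $2s\le1$, and from the mean value theorem otherwise. Also $\langle\xi\rangle\le\sqrt2\langle\xi'\rangle\langle\xi-\xi'\rangle$. The same bounds hold with $\xi''$ in place of $\xi'$. So the last factor of the integrand is at most
$$C\langle\xi'\rangle^\sigma\langle\xi'-\xi\rangle^{3s}\langle\xi-\xi''\rangle^{3s}\langle\xi''\rangle^\sigma$$
in absolute value. Young's convolution inequality gives $|R_\chi[v]|\le C[\chi]^2\|v\|_{H^\sigma}^2$.

*Second term.* The operator $(-\Delta)^s$ is convolution with a distribution $\mathcal K$. Away from the origin, $\mathcal K$ is a constant multiple of $|x|^{-d-2s}$ (the multiple is zero for integer $s$). For $v,w\in C_c^\infty$,
$$R_\chi[v,w]=-\tfrac12\big\langle\mathcal K(x-y),\,(\chi(x)-\chi(y))^2v(x)w(y)\big\rangle .$$
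Take $v=(1+\psi)u$ and $w=(1-\psi)u$. If $w(y)\neq0$, then $\chi$ is constant on $B(y,\eta)$. Hence the test function vanishes for $|x-y|<\eta$, and the pairing is an ordinary integral. The test function also vanishes unless $x\in B_2$ or $y\in B_2$. For $|x-y|\ge\eta$ we have $|x-y|\ge\frac\eta2(1+|x-y|)$. The second term is therefore at most $C\eta^{-d-2s}D(u)$ in absolute value. ∎

### 4.2 A local estimate for solutions

The point of the next lemma is that $D(u)$ contains no derivatives and the constant does not depend on the potentials.

**Lemma 6.** *Let $\mu\ge0$ and $x_0\in\mathbb R^d$. Let $V,W,Z$ be bounded measurable functions on $B_2$ with*
$$V\ge0,\qquad0\le W\le a|x-x_0|^{-2s},\qquad Z\ge\mu+L\int_{B_2}V^p .$$
*Suppose that $u\in H^s(\mathbb R^d)$ satisfies*
$$t[u,\chi^2u]+\int(Z-V-W)\chi^2u^2=0\qquad\text{for all real }\chi\in C_c^\infty(B_2).$$
*Then $\mu\int_{B_1}u^2\le CD(u)$.*

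*Proof.* The hypothesis can be rewritten as
$$t[\chi u]+\int(Z-V-W)\chi^2u^2=R_\chi[u]. \tag{6}$$
By (4), with the Hardy potential centered at $x_0$, this implies
$$\mu\|\chi u\|_2^2\le R_\chi[u]. \tag{7}$$
It remains to find $\chi$ with $\chi=1$ on $B_1$ and $R_\chi[u]\le CD(u)$.

*Step 1: a good shell.* Let $J=\lceil2^{p-1}\rceil+3$ and $b=1/J$. Divide $\{1<|x|<2\}$ into $J$ concentric open shells of width $b$. At most three of them have distance less than $b$ from $x_0$. Among the others there is a shell $S=\{x:||x|-r_*|<b/2\}$ with
$$2^{p-1}\int_SV^p\le\int_{B_2}V^p .$$
On $S$ we have $W\le ab^{-2s}\le C$.

Let $\zeta\in C_c^\infty(S)$. Apply (4) to the potential $2V$ and use $h_a\le t$. This gives
$$\int V\zeta^2u^2\le\tfrac12t[\zeta u]+2^{p-1}L\|\zeta u\|_2^2\int_SV^p\le\tfrac12t[\zeta u]+\int Z\zeta^2u^2 .$$
Inserting this in (6), we obtain
$$\tfrac12t[\zeta u]\le R_\zeta[u]+C\|\zeta u\|_2^2 . \tag{8}$$

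*Step 2: a Caccioppoli estimate in the shell.* We use the standard iteration over nested cutoffs. For $n\ge0$ let
$$b_n=\tfrac b2(1-2^{-n-1}),\qquad\eta_n=\tfrac12(b_{n+1}-b_n)=b\,2^{-n-4}.$$
Choose smooth functions $\zeta_n$ with values in $[0,1]$ such that

* $\zeta_n=1$ where $||x|-r_*|\le b_n$;
* $\zeta_n=0$ where $||x|-r_*|\ge b_n+\eta_n$;
* $|\partial^\alpha\zeta_n|\le C_\alpha2^{n|\alpha|}$ for every multi-index $\alpha$.

Then $\zeta_n\in C_c^\infty(S)$, and $\zeta_{n+1}=1$ within distance $\eta_n$ of $\operatorname{supp}\zeta_n$. There is $A=A(d,s)\ge1$ such that $[\zeta_n]^2+\eta_n^{-d-2s}\le CA^n$.

Put $y_n=t[\zeta_nu]$. Young's convolution inequality gives the a priori bound $y_n\le CA^n\|u\|_{H^s}^2$. By (8) and Lemma 5, there is $C_*=C_*(d,s)\ge1$ with
$$y_n\le C_*A^n\big(\|\zeta_{n+1}u\|_{H^\sigma}^2+D(u)\big).$$

Let $\beta=\sigma/(s-\sigma)$ and $A_1=A^{1+\beta}$. For $0<\varepsilon\le1$ we have $\langle\xi\rangle^{2\sigma}\le\varepsilon|\xi|^{2s}+C\varepsilon^{-\beta}$. Take $\varepsilon=(2A_1C_*A^n)^{-1}$ and use $\|\zeta_{n+1}u\|_2^2\le D(u)$. This yields
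$$y_n\le\frac{y_{n+1}}{2A_1}+CA_1^nD(u).$$
The sequence $\tilde y_n=A_1^{-n}y_n$ is bounded, and it satisfies $\tilde y_n\le\frac12\tilde y_{n+1}+CD(u)$. Taking the supremum over $n$ gives $\sup_n\tilde y_n\le2CD(u)$. In particular,
$$\|\zeta_0u\|_{H^s}^2\le CD(u). \tag{9}$$

*Step 3: the cutoff.* Choose a smooth $\chi$ with values in $[0,1]$ and $[\chi]\le C$, equal to $1$ for $|x|\le r_*-b/8$ and to $0$ for $|x|\ge r_*+b/8$. Since $b_0=b/4$, Lemma 5 applies with $\psi=\zeta_0$ and $\eta=b/8$. Together with (9) it gives $R_\chi[u]\le CD(u)$. Now (7) completes the proof. ∎

### 4.3 Conclusion of the proof

By density, it suffices to prove (5) for functions supported in an arbitrary closed ball $\Omega$. By monotone convergence, we may replace $a|x|^{-2s}$ by $W=\min\{a|x|^{-2s},n\}$. The constant obtained will not depend on $\Omega$ or $n$.

Let $\mathcal H$ be the space of real $H^s(\mathbb R^d)$ functions supported in $\Omega$. It embeds compactly in $L^2$, and all potentials are bounded. Hence
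$$-\mu=\min\Big\{t[u]+\int(E-V-W)u^2:\ u\in\mathcal H,\ \int r^{-2s}u^2=1\Big\}$$
is attained by some $u$. We must show that $\mu\le C$, so we may assume $\mu\ge0$.

Put $Z=E+\mu r^{-2s}$. For every real $\chi\in C_c^\infty(\mathbb R^d)$ we have $\chi^2u\in\mathcal H$. The Euler–Lagrange equation therefore gives
$$t[u,\chi^2u]+\int(Z-V-W)\chi^2u^2=0 .$$

Fix $z\in\mathbb R^d$ and put $\ell=r(z)/10$. For $x\in B(z,2\ell)$ we have $8\ell\le r(x)\le12\ell$, and hence $B(z,2\ell)\subset B(x,r(x)/2)$. Thus
$$Z\ge\mu(12\ell)^{-2s}+L\int_{B(z,2\ell)}V^p\qquad\text{on }B(z,2\ell).$$
Replace $u$ by $u(z+\ell\,\cdot)$ and $V$ by $\ell^{2s}V(z+\ell\,\cdot)$, and rescale $W$ and $Z$ in the same way as $V$. Since $2sp-d=2s$, the hypotheses of Lemma 6 hold with $x_0=-z/\ell$ and with $12^{-2s}\mu$ in place of $\mu$. Scaling back gives
$$\mu\int_{B(z,r(z)/10)}r^{-2s}u^2\le C\int_{B(z,r(z)/5)}\Phi, \tag{10}$$
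where
$$\Phi(x)=\frac{u(x)^2}{r(x)^{2s}}+\int\frac{|u(x)||u(y)|}{(r(x)+|x-y|)^{d+2s}}\,dy .$$

Multiply (10) by $r(z)^{-d}$ and integrate over $z$. For fixed $x$,
$$B(x,r(x)/11)\subset\{z:|x-z|<r(z)/10\}\subset\{z:|x-z|<r(z)/5\}\subset B(x,r(x)/4).$$
On the largest of these sets, $r(z)$ is comparable to $r(x)$. Fubini's theorem gives
$$\mu=\mu\int r^{-2s}u^2\le C\int\Phi .$$

Finally, use $2|u(x)||u(y)|\le u(x)^2+u(y)^2$ together with
$$r(x)+|x-y|\ge\tfrac12\big(r(y)+|x-y|\big),\qquad\int\frac{dw}{(R+|w|)^{d+2s}}=CR^{-2s}\quad(R>0).$$
These give $\int\Phi\le C\int r^{-2s}u^2=C$. Hence $\mu\le C$. This proves Proposition 4 and Theorem 1. ∎

## 5. Weak coupling: proof of Theorem 2

In this section $\theta<1$.

### 5.1 Independent particles and the upper bound

Let $w_n=\sum_{i=1}^n\delta_i^{-2s}$ be the interaction of $n$ points, with $w_0=w_1=0$. The following is the classical Poisson limit for nearest-neighbor distances.

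**Lemma 7.** *If $f$ is a bounded probability density on $\mathbb R^d$, then*
$$\lim_{n\to\infty}n^{-1-\theta}\int w_n\,f^{\otimes n}=\kappa\int f^{1+\theta}.$$

*Proof.* The condition $n^{-\theta}\delta_1^{-2s}>\tau$ means that $\delta_1<(n\tau^{1/\theta})^{-1/d}$. So the quantity under the limit equals
$$\int f(x)\int_0^\infty\Big[1-\Big(1-\int_{B(x,(n\tau^{1/\theta})^{-1/d})}f\Big)^{n-1}\Big]d\tau\,dx .$$
The bracket is at most $\min\{1,\omega_d\|f\|_\infty\tau^{-1/\theta}\}$, which is integrable in $\tau$ because $\theta<1$. At Lebesgue points of $f$, the bracket tends to $1-\exp(-\omega_df(x)\tau^{-1/\theta})$. The $\tau$-integral of this limit is $\Gamma(1-\theta)(\omega_df(x))^\theta$. Dominated convergence finishes the proof. ∎

Take $\Psi=u^{\otimes N}$ with $u\in C_c^\infty$ normalized. Then $\mathcal T_a=Nh_a[u]$ and $P=N^{1+\theta}\int|u|^{2+2\theta}$. By Lemma 7, $\mathcal I_1/P\to\kappa$ as $N\to\infty$. Hence $K_a(\lambda)\le\kappa\lambda$.

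### 5.2 A partition into cubes

Fix $\Psi$ and $M\ge1$. Note that $P<\infty$, by (2) with $k=N$. We use a stopping-time partition in the spirit of Birman–Solomyak and of the covering lemma in [LNP].

Call a dyadic cube $Q$ *heavy* if $|Q|^\theta\int_Q\rho^{1+\theta}>M^{1+\theta}$, and *light* otherwise. Parents of heavy cubes are heavy, and all sufficiently small cubes are light. Every cube with $\int_Q\rho>0$ has a heavy ancestor.

Let $\mathcal Q$ be the family of light cubes whose parent is heavy. These cubes are disjoint and cover $\{\rho>0\}$ up to a null set. By Hölder's inequality,
$$m_Q:=\int_Q\rho\le M\qquad\text{for }Q\in\mathcal Q .$$
Every heavy cube contains a minimal heavy cube, and the minimal heavy cubes are disjoint. Summing a geometric series over their ancestors gives
$$\sum_{Q\in\mathcal Q}|Q|^{-\theta}\le C\sum_{Q\text{ heavy}}|Q|^{-\theta}\le C\sum_{Q\text{ minimal heavy}}|Q|^{-\theta}\le CM^{-1-\theta}P. \tag{11}$$

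Define a function $U$ on $\mathbb R^d$, with values in the Hilbert space $\bigoplus_{i=1}^NL^2(\mathbb R^{d(N-1)})$, by $U(x)=(\Psi|_{x_i=x})_{i=1}^N$. Then
$$|U|^2=\rho,\qquad\int|(-\Delta)^{s/2}U|^2=\mathcal T_0 .$$
Let $U_Q$ be the average of $U$ over $Q$. Put $q=2+2\theta$ and
$$X=\sum_{Q\in\mathcal Q}\int_Q|U-U_Q|^q .$$

**Lemma 8.** *For every $A\ge1$, we have $X\le CA^{-q}P+CA^{sq}M^\theta\,\mathcal T_0$.*

*Proof.* We use Hedberg's pointwise method [H]. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Put
$$F=|(-\Delta)^{s/2}U|,\qquad f=\mathcal M|U|,\qquad g=\mathcal M\mathcal MF .$$
The maximal theorem gives $\|f\|_q^q\le CP$ and $\|g\|_2^2\le C\mathcal T_0$.

Fix a Schwartz function $\varphi$ with $\int\varphi=1$ whose Fourier transform is compactly supported and constant near $0$. Write $\varphi_\tau=\tau^{-d}\varphi(\cdot/\tau)$. There is a Schwartz function $\tilde\varphi$ such that
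$$(\varphi_{\tau/2}-\varphi_\tau)*U=\tau^s\,\tilde\varphi_\tau*(-\Delta)^{s/2}U .$$
Summing over dyadic scales gives $|U-\varphi_\tau*U|\le C\tau^s\mathcal MF$ almost everywhere. Also, $|\nabla(\varphi_\tau*U)(y)|\le C\tau^{-1}f(x)$ whenever $|x-y|\le\sqrt d\,\tau$.

Let $Q'$ be a dyadic cube of side $\ell$ containing $x$. Taking $\tau=A\ell$, we get
$$\frac1{|Q'|}\int_{Q'}|U-U_{Q'}|\le C\big(A^{-1}f(x)+(A\ell)^sg(x)\big).$$
Apply this to the dyadic cube of side $2^{-j}\ell$ containing $x$, with $2^{j/2}A$ in place of $A$. The resulting bounds are summable over $j\ge0$, and they control the differences of consecutive averages. By Lebesgue's differentiation theorem,
$$|U(x)-U_{Q'}|\le C\big(A^{-1}f(x)+(A\ell)^sg(x)\big)\qquad\text{for a.e. }x\in Q'. \tag{12}$$

Now let $x\in Q\in\mathcal Q$. For almost every $x$ we have $0<g(x)<\infty$, and we define $\ell_x$ by $\ell_x^{s+d/2}g(x)=M^{1/2}$. If the side of $Q$ is at most $\ell_x$, use (12) with $Q'=Q$. Otherwise, use (12) with the dyadic cube $Q'\subset Q$ that contains $x$ and has side in $(\ell_x/2,\ell_x]$. In this case the Cauchy–Schwarz inequality gives
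$$|U_{Q'}|+|U_Q|\le2(M/|Q'|)^{1/2}\le C\ell_x^sg(x).$$
In both cases,
$$|U(x)-U_Q|\le C\big(A^{-1}f(x)+A^s\ell_x^sg(x)\big).$$
Since $(\ell_x^sg(x))^q=M^\theta g(x)^2$, raising to the power $q$ and integrating proves the lemma. ∎

### 5.3 The interaction in one cube

**Lemma 9.** *Let $0<\kappa'<\kappa$. There are constants $C_1=C_1(d,s,\kappa')$ and $C_2=C_2(d,s,\kappa',M)$ such that every cube $Q$ with $m_Q\le M$ satisfies*
$$|Q|^\theta\sum_i\int\mathbf 1_Q(x_i)\frac{|\Psi|^2}{\delta_i^{2s}}\ \ge\ \kappa'm_Q^{1+\theta}-C_1-C_2\int_Q|U-U_Q|^2 .$$

*Proof.* By scaling, assume $|Q|=1$. By Lemma 7 with $f=\mathbf 1_Q$, there is $C_0=C_0(d,s,\kappa')\ge0$ such that
$$\int_{Q^n}w_n\ge\kappa'n^{1+\theta}-C_0\qquad\text{for all }n\ge0 .$$
Let
$$\gamma(n)=\kappa'\big((1+\theta)m_Q^\theta\,n-\theta m_Q^{1+\theta}\big)$$
be the tangent line to $n\mapsto\kappa'n^{1+\theta}$ at $m_Q$. Then $\gamma(n)\le\kappa'n^{1+\theta}$ and $\gamma(n)\le2\kappa M^\theta n$.

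On $L^2(Q^n)$, let $\Pi_i$ be the projection that averages over $x_i$. We claim that, for a suitable $C_2$ and all $n\ge0$,
$$w_n+C_2\sum_{i=1}^n(1-\Pi_i)\ge\gamma(n)-C_0-2 \tag{13}$$
in the sense of quadratic forms.

For $n\ge2$, the balls $B(x_i,\delta_i/2)$ are disjoint and lie in a fixed bounded set. So $\sum_i\delta_i^d\le C$, and Jensen's inequality gives $w_n\ge cn^{1+\theta}$. This proves (13) for $n>n_0$, where $n_0=n_0(d,s,M)$.

For the remaining $n$, choose $H$ so large that $\tilde w_n=\min\{w_n,H\}$ satisfies
$$\int_{Q^n}\tilde w_n\ge\kappa'n^{1+\theta}-C_0-1\qquad\text{for all }n\le n_0 .$$
Let $\Pi=\prod_i\Pi_i$ be the projection onto constants. For a unit vector $\psi$ put $y=\|(1-\Pi)\psi\|$. Then $\psi$ is within distance $\sqrt2\,y$ of a constant function of modulus one. Therefore
$$\langle\psi,\tilde w_n\psi\rangle\ge\int_{Q^n}\tilde w_n-2\sqrt2Hy\ge\int_{Q^n}\tilde w_n-1-2H^2y^2 .$$
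The $\Pi_i$ commute, so $1-\Pi\le\sum_i(1-\Pi_i)$. Thus (13) holds with $C_2=2H^2$.

Now split $\mathbb R^{dN}$ according to the set $I$ of indices $i$ with $x_i\in Q$, as in the usual proofs of local exclusion (see [LLN]). Freeze the variables outside $I$. Ignoring those particles can only increase $\delta_i$ for $i\in I$. Apply (13) with $n=|I|$, integrate over the frozen variables, and sum over $I$.

The terms $1-\Pi_i$ add up to $\int_Q|U-U_Q|^2$. Since $\gamma$ is affine and $|I|$ has expectation $m_Q$, the terms $\gamma(|I|)$ add up to $\gamma(m_Q)=\kappa'm_Q^{1+\theta}$. The lemma follows with $C_1=C_0+2$. ∎

### 5.4 The lower bound

Since $m_Q\ge|Q||U_Q|^2$, Minkowski's inequality gives
$$\sum_{Q\in\mathcal Q}|Q|^{-\theta}m_Q^{1+\theta}\ge\sum_{Q\in\mathcal Q}|Q||U_Q|^q\ge\big(P^{1/q}-X^{1/q}\big)_+^q .$$
By Hölder's inequality and (11),
$$\sum_{Q\in\mathcal Q}|Q|^{-\theta}\int_Q|U-U_Q|^2\le X^{2/q}\Big(\sum_{Q\in\mathcal Q}|Q|^{-\theta}\Big)^{1-2/q}\le CX^{2/q}P^{1-2/q}.$$
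Divide the inequality of Lemma 9 by $|Q|^\theta$, sum over $\mathcal Q$, and use (11) once more. We obtain
$$\frac{\mathcal I_1}P\ge\kappa'\Big(1-(X/P)^{1/q}\Big)_+^q-CC_1M^{-1-\theta}-CC_2(X/P)^{2/q}. \tag{14}$$

Let $\lambda_j\to0$. Choose states $\Psi_j$, with arbitrary particle numbers, such that
$$\frac{\mathcal T_0+\lambda_j\mathcal I_1}{P}\le K_0(\lambda_j)+\lambda_j^2 .$$
Since $K_0(\lambda_j)\le\kappa\lambda_j$, we have $\mathcal T_0/P\to0$ along this sequence. For fixed $M$, Lemma 8 then gives $X/P\to0$: first let $j\to\infty$, then $A\to\infty$. By (14),
$$\liminf_{j\to\infty}\frac{K_0(\lambda_j)}{\lambda_j}\ge\kappa'-CC_1M^{-1-\theta}.$$
The constant $C_1$ does not depend on $M$. Letting $M\to\infty$ and then $\kappa'\uparrow\kappa$ completes the proof of Theorem 2. ∎
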